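\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{obs}[thm]{Observation}
\newtheorem{ques}[thm]{Question}

\newcommand{\ind}{\mathrel{\raisebox{0.2ex}{\ooalign{\hidewidth$\vert$\hidewidth\cr\raisebox{-0.9ex}{$\smile$}}}}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bdd}{\mathrm{bdd}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eq}{\mathrm{eq}}
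\newcommand{\eL}{\equiv^{\mathrm{L}}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{On collapse-of-indiscernibles dividing-lines in simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, among simple theories, the dividing-lines that come from Ramsey classes in finite relational languages. If the class has arity $m$, then a simple theory has an un-collapsed indiscernible for it exactly when it has the $(m-1)$-independence property. So the only such dividing-lines are the levels of the $k$-dependence hierarchy. On the way we show that, in a simple theory, a formula is $k$-dependent if and only if it is $k$-ary on independent tuples. No higher amalgamation property is assumed.
\end{abstract}

\section{Introduction}\label{Sec_Intro}

Guingona and Hill \cite{GH} attach a dividing-line to each Fra\"iss\'e class $\KK$. Its wild side, $\C_\KK$, consists of the theories in which fixed formulas code every member of $\KK$. When $\KK$ is a Ramsey class, these are the theories with an un-collapsed $\KK$-indexed indiscernible, so the construction covers the collapse-of-indiscernibles results of \cite{Scow,CPT} and follows the program of \cite{GHS}. The examples in \cite{GH} yield instability and the higher independence properties $\IP_k$. Its authors show that several variations on hypergraphs yield nothing more, and they propose the problem of deciding which classes define the same dividing-line. This framework has been developed further in \cite{GPS,MPT} and, under the name of trace definability, in \cite{Walsberg}.

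In general there are other dividing-lines. For instance, an NIP theory can code trees, while the random graph cannot (cf.\ \cite{KRS}). We show that among simple theories there are no others, and that one number decides which dividing-line a Ramsey class defines. The \emph{arity} of $\KK$ is the least $m$ such that, in its generic model, the type of a tuple is determined by the types of its sub-tuples of length $m$. Our main result, Theorem \ref{Thm_main}, is the following.
\begin{quote}
\emph{Let $\KK$ be a Ramsey class of arity $m$ in a finite relational language, and let $T$ be simple. Then $T\in\C_\KK$ if and only if $T$ has $\IP_{m-1}$.}
\end{quote}
For the class of linear orders, this is Shelah's theorem that an unstable simple theory has the independence property. In general, it says that a simple theory cannot code any $m$-ary Ramsey class, however few members it has, without coding all $m$-hypergraphs. So these dividing-lines cut the simple theories into a single countable chain. Keisler's order, the point of comparison in \cite{GH}, cuts them into continuum many classes \cite{MS}.

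The proof passes through a structure theorem for $k$-dependent formulas, Theorem \ref{Thm_kary}.
\begin{quote}
\emph{In a simple theory, $\phi(x_0,\dots,x_k)$ is $k$-dependent if and only if, on independent realizations of any given types, its truth value is determined by finite colorings of the $k$-element sub-tuples.}
\end{quote}
This is a $k$-ary form of stationarity. The closest earlier result is due to Chernikov \cite{Ch}, who relates $k$-dependence to $(k+1)$-uniqueness in simple theories that have $(k+2)$-amalgamation over models. For $k=2$, and still assuming 4-amalgamation, he also connects these conditions with the coding of trees; see the summary in \cite[Section 6]{Hanson}. Higher amalgamation is a real restriction, as it fails for the generic tetrahedron-free hypergraph. Without it, $k$-dependence need not imply uniqueness over a single model (Subsection \ref{Subsec_example}).

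Two things have to be done. The first is to spread two types that agree on their faces over a whole grid, using only the independence theorem. We do this on sparse complexes, whose existence follows from a theorem of Otto \cite{Otto}. On such a complex, a configuration can be made indiscernible by moving one vertex at a time. A counting argument and an induction on dimension then bring us back to full grids. The second task is to find two such types on \emph{independent} tuples inside an arbitrary un-collapsed indiscernible. Here the finite arity of $\KK$ is used.

Our classification covers the Ramsey classes, and hence also the unstable, simply Ramsey-expandable classes of \cite{GH}. We do not know whether it extends to all Fra\"iss\'e classes.

\subsection{Outline of the paper}

\begin{description}
\item[Section \ref{Sec_Intro}:] The rest of this section fixes terminology and lists the facts about simple theories that we use.
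\item[Section \ref{Sec_indep}:] We study independent families indexed by the faces of a simplicial complex. We prove a pattern theorem for them (Theorem \ref{Thm_patterns}) and deduce the characterization of $k$-dependent formulas.
\item[Section \ref{Sec_collapse}:] We analyze forking inside a generalized indiscernible and prove the main theorem.
\item[Section \ref{Sec_cases}:] We work out some instances and show that the hypotheses cannot be relaxed in the obvious ways.
\item[Section \ref{Sec_open}:] We list some open questions.
\end{description}

\subsection{Notation and conventions}

\begin{conv}
Until Section \ref{Sec_cases}, $T$ is a complete simple theory. Its monster model $\mon$ is taken to be the reduct of a monster model of a Skolemization of $T$. Types and forking are those of $T$, unless we speak of \emph{Skolem types}. We write $a\eL_Ab$ for equality of Lascar strong types over $A$. Also, $[n]=\{1,\dots,n\}$, and $a_{\neq i}$ is the tuple $a$ with its $i$th entry removed.
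\end{conv}

\begin{defn}
A formula $\phi(x_0,\dots,x_k)$ has $\IP_k$ if for every $n$ and every $S\subseteq[n]^{k+1}$, there are tuples $a_{i,l}$ such that $\models\phi(a_{0,l_0},\dots,a_{k,l_k})$ exactly when $(l_0,\dots,l_k)\in S$. Otherwise it is \emph{$k$-dependent}. This agrees with the usual definition \cite{CPT}. A theory has $\IP_k$ if some formula does.
\end{defn}

\begin{defn}
Let $\KK$ be a Fra\"iss\'e class in a finite relational language, with infinite generic model $I$.
\begin{itemize}
\item $T\in\C_\KK$ if there are an injection $f:I\to\mon^n$ and formulas $\phi_R$ such that $I\models R(\bar a)\iff\mon\models\phi_R(f\bar a)$ for every relation symbol $R$ and every $\bar a$.
\item $\KK$ is a \emph{Ramsey class} if it has the Ramsey property for colorings of embeddings.
\item $\mathrm{ar}(\KK)$ is the least $m\geq1$ such that the type of every finite tuple in $I$ is determined by the types of its sub-tuples of length at most $m$.
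\end{itemize}
\end{defn}

\begin{fact}[\cite{KP,HKP}; see {\cite[Chapters 2 and 3]{Wagner}}]\label{Fact_simple}
Besides the usual forking calculus, which is also valid for hyperimaginaries, we have the following.
\begin{enumerate}
\item (Independence theorem) Suppose $B\ind_AC$, $b\ind_AB$, $c\ind_AC$ and $b\eL_Ac$. Then there is $a\ind_ABC$ with $a\eL_{AB}b$ and $a\eL_{AC}c$.
\item $a\eL_Ab$ if and only if $a\equiv_{\bdd(A)}b$. If, moreover, $a\ind_Ab$, then $a,b$ begin a Morley sequence over $A$.
\item Let $H_0\subseteq H$ be boundedly closed. Then $a\ind_{H_0}H$ if and only if $\Cb(a/H)\subseteq H_0$. Also, $\Cb(a/H)$ is bounded over any infinite Morley sequence in $\tp(a/H)$.
\item For a finite real tuple $a$ and $H_0\subseteq H$, we have $a\ind_{H_0}H$ if and only if $\tp(a/H)$ and $\tp(a/H_0)$ have the same local ranks $D(\cdot,\phi,k)$.
\end{enumerate}
\end{fact}

\section{The local combinatorics of independent tuples}\label{Sec_indep}

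This section is about the patterns that can be realized on independent sets. Subsection \ref{Subsec_infra} introduces diagrams, which attach independent data to the faces of a complex. In Subsection \ref{Subsec_moves}, we show that a diagram on a sufficiently sparse complex can be deformed into an indiscernible one. Subsection \ref{Subsec_coherent} states the pattern theorem and applies it to $k$-dependent formulas, and Subsection \ref{Subsec_proof} proves it. We work over $\emptyset$; any other base can be named by constants.

\subsection{Infrastructure}\label{Subsec_infra}

\begin{defn}
A small indexed family of finite tuples is \emph{free} if it is independent over $\emptyset$. Inclusion and disjointness of sub-families always refer to the index sets. When we say that $XY$ is free, it is understood that $X$ and $Y$ are disjoint.
\end{defn}

\begin{obs}\label{Obs_free}
\begin{enumerate}
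\item If $XY$ and $XZ$ are free, then there is $Z'\eL_XZ$ with $XYZ'$ free.
\item Suppose $XYZ$, $XYV$ and $XZV'$ are free, and $V\eL_XV'$. Then there is $V''$ with $XYZV''$ free, $V''\eL_{XY}V$ and $V''\eL_{XZ}V'$.
\item Once the type of each member is fixed, freeness is type-definable.
\end{enumerate}
The first two items are extension and the independence theorem. The third holds because whether $\phi(y,a)$ forks over $\emptyset$ depends only on $\tp(a)$.
\end{obs}

\begin{defn}
Let $J$ be a finite set. A \emph{$J$-complex} is a simplicial complex $\Delta$, with $\emptyset$ counted as a face, whose vertices are labelled by $J$ so that each facet (maximal face) has exactly one vertex of each label. A \emph{ridge} is a face of size $|J|-1$. The complex is \emph{complete} if every choice of one vertex of each label is a facet. For a vertex $v$, we put
$$\st(v)=\{s:s\cup\{v\}\in\Delta\},\qquad \lk(v)=\{s\in\st(v):v\notin s\}.$$
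We call $\Delta$ \emph{clean} if it is finite, every clique of its graph is a face, and every 4-cycle of its graph has a chord.
\end{defn}

In a clean complex, stars are induced subcomplexes and links are clean. Moreover, the common neighbors of two distinct vertices with the same label are pairwise adjacent, so they form a face. We need clean complexes with many more facets than ridges. (Related complexes are constructed in \cite{JS}.)

\begin{fact}[Otto \cite{Otto}]\label{Fact_Otto}
Every finite hypergraph $H$ is covered by a finite hypergraph $\hat H$ in which every clique lies in a hyperedge and every 4-cycle has a chord. Here a covering is a surjection $\pi$ on vertices that maps each hyperedge bijectively onto a hyperedge and has the following lifting property: if $\pi(\hat s)=s$ for hyperedges $\hat s,s$, and $s'$ is a hyperedge of $H$, then there is a hyperedge $\hat s'$ with $\pi(\hat s')=s'$ and $\pi(\hat s\cap\hat s')=s\cap s'$.
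\end{fact}

\begin{cor}\label{Cor_clean}
For every non-empty $J$ and every $D<\omega$, there is a clean $J$-complex in which each ridge lies in at least $D$ facets.
\end{cor}
\begin{proof}
Apply Fact \ref{Fact_Otto} to the facets of the complete $J$-complex with $D$ vertices of each label, and pull back the labels.
\end{proof}

\begin{defn}
A \emph{$\Delta$-diagram} is a free family $a$ partitioned into pieces $(a_s)_{s\in\Delta}$. A \emph{$J$-cell} is a diagram $c=(c_s)_{s\subseteq J}$ on a single simplex; we write $c_{\leq s}=\bigcup_{u\subseteq s}c_u$.
\begin{itemize}
\item A diagram $a$ is \emph{of type $c$} if $a\res F\equiv c$ for every facet $F$.
\item A \emph{sub-cell} $d\subseteq c$ is a choice of sub-families $d_s\subseteq c_s$, possibly re-indexed. If $a$ is of type $c$, then $a\res d$ is the corresponding diagram of type $d$.
\item For a vertex $x$, we view $a\res\st(x)$ as an $\lk(x)$-diagram $a^x$, where $a^x_s=a_sa_{s\cup\{x\}}$. In particular, $c^i$ is a $(J\setminus\{i\})$-cell for $i\in J$.
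\item A \emph{grid} of type $c$ is a diagram $g$ of type $c$ on the complete $J$-complex whose parts are copies of $\omega$, such that increasing maps of the parts preserve the type of $g$.
\end{itemize}
We fix a linear ordering of the vertices of each finite complex $\Delta$. Then $g\res\Delta$ denotes the restriction of $g$ along an embedding that is increasing on each part. Its type does not depend on the embedding.
\end{defn}

\begin{obs}
Every cell is the type of some grid. Indeed, for each label in turn, replace the pieces on faces involving that label by $\omega$ many free copies over the other pieces. Then apply the product Ramsey theorem and compactness. By compactness again, grids can be stretched to longer orders.
\end{obs}

The next definition is a substitute, inside free families, for a system of saturated models.

\begin{defn}
A cell $c$ is \emph{$\lambda$-rich at $s$} if, whenever $X\subseteq c_{\leq s}$, $XY$ is free and $|XY|<\lambda$, there is $Y'\subseteq c_s\setminus X$ with $Y'\equiv_XY$. A $J$-cell is \emph{$\lambda$-rich} if it is $\lambda$-rich at every $s\subsetneq J$.
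\end{defn}

\begin{lemma}\label{Lemma_rich}
\begin{enumerate}
\item If $\mu\geq|T|$ and $c$ is $\mu$-rich, then every sub-cell of size at most $\mu$ lies in a $\mu$-rich sub-cell of size at most $2^\mu$.
\item Let $c$ be $\aleph_0$-rich at $s$, and let $X=c_{\leq s}$. If $XY$ is free and $Y\equiv_XY'$, then $Y\eL_XY'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, close off under witnesses in $\mu^+$ steps. For item 2, note that $\tp(Y/X)$ is finitely satisfiable in $X$, so it has a global $X$-invariant extension. Following $Y$ or $Y'$ by a Morley sequence of this extension over $XYY'$ gives an $X$-indiscernible sequence.
\end{proof}

\subsection{Moves}\label{Subsec_moves}

The independence theorem lets us change the relationship between a vertex and the part of a diagram that lies outside its star. We now determine how far such changes can take us.

\begin{defn}
Two $\Delta$-diagrams $a,a'$ differ by a \emph{move at $v$} if $a_s=a'_s$ whenever $v\notin s$, and $(a_s)_{s\ni v}$ and $(a'_s)_{s\ni v}$ have the same Lascar strong type over $a\res\lk(v)$. We write $a\sim b$ if $b$ is obtained from $a$ by finitely many moves and automorphisms of $\mon$.
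\end{defn}

Thus $\sim$ is an equivalence relation. It preserves the type of each facet, and $a\sim b$ implies $a\res d\sim b\res d$.

\begin{lemma}\label{Lemma_lift}
Let $a$ be a $\Delta$-diagram, let $\Gamma$ be an induced subcomplex of $\Delta$, and let $b$ differ from $a\res\Gamma$ by a move at $v$. Then there is $a'$, differing from $a$ by a move at $v$, such that $a'\res\Gamma\equiv b$. Moreover, $a'\res\Gamma'\equiv a\res\Gamma'$ for every subcomplex $\Gamma'$ such that $v\notin\Gamma'$ or $\Gamma\cap\Gamma'\subseteq\st(v)$.
\end{lemma}
\begin{proof}
Split $a\res\Gamma$ into the part $V$ on faces containing $v$, the part $X$ on the link of $v$ in $\Gamma$, and the remainder $Z$. Then $b=XZV'$ with $V'\eL_XV$. Split the rest of $a$ into the part $W$ on faces containing $v$ and the remainder $Y$. By Observation \ref{Obs_free}, there is $V''$ with $V''\eL_{XY}V$ and $V''\equiv_{XZ}V'$, and then $W''$ with $V''W''\eL_{XY}VW$, such that $a'=XYZV''W''$ is free.

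As $\Gamma$ is induced, $Z$ involves no face of $\st(v)$. So $a\res\lk(v)\subseteq XY$, and we have made a move. The last assertion holds because such a $\Gamma'$ either avoids $VW$ or avoids $Z$.
\end{proof}

\begin{cor}\label{Cor_stars}
Let $\Delta$ be clean, let $a$ be a $\Delta$-diagram, and let $i\in J$. Suppose $a^x\sim b_x$ for every vertex $x$ with label $i$. Then there is $b\sim a$ with $b^x\equiv b_x$ for all these $x$.
\end{cor}
\begin{proof}
Treat the vertices $x$ one at a time, lifting each move by Lemma \ref{Lemma_lift} with $\Gamma=\st(x)$. Suppose the move is at $v$, and $x'\neq x$ has label $i$. If $v$ is adjacent to $x'$, then $\st(x)\cap\st(x')$ is a simplex containing $v$. So in either case, the type of the star of $x'$ is unchanged.
\end{proof}

\begin{prop}\label{Prop_connect}
For every $t<\omega$ and every $\kappa\geq|T|$, there is a cardinal $\lambda_t(\kappa)\geq\kappa$ with the following property. Let $\Delta$ be a clean $J$-complex, where $|J|=t$, and let $a$ be a $\Delta$-diagram whose type $c$ is $\lambda_t(\kappa)$-rich. Let $d\subseteq c$ be $\aleph_0$-rich and of size at most $\kappa$, and let $g$ be any grid of type $d$. Then $a\res d\sim g\res\Delta$.
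\end{prop}
\begin{proof}
The proof is by induction on $t$, and the case $t=0$ is trivial. Let $J=[t]$ with $t\geq1$. We will place $a\res d$ and $g\res\Delta$ inside one diagram and then merge them, one label at a time. The \emph{$i$-part} of a cell is the union of its pieces on faces containing $i$, and the rest is its \emph{$i$-free part}.

\medskip
\noindent\textbf{Claim 1.} \emph{Let $b$ be a $\Delta$-diagram of $\lambda_{t-1}(\nu)$-rich type, where $\nu\geq|T|$. Let $e$ be an $\aleph_0$-rich sub-cell of size at most $\nu$, and let $h$ be a grid of type $e^i$. Then $b\res e\sim b'$ for some $b'$ such that $(b')^x\equiv h\res\lk(x)$ for all $x$ with label $i$.}

\smallskip
If a cell $c$ is $\lambda$-rich, then so is $c^i$. So the claim follows from the induction hypothesis and Corollary \ref{Cor_stars}.

\medskip
Call two sub-cells \emph{$i$-twins} if they have the same $i$-free part $E$, and their $i$-parts $V_1,V_2$ are disjoint and satisfy $V_1\eL_EV_2$.

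\medskip
\noindent\textbf{Claim 2.} \emph{Let $b$ be a $\Delta$-diagram of $\lambda_{t-1}(2^\kappa)$-rich type, and let $d_1,d_2$ be $i$-twins of size at most $\kappa$. Then $b\res d_1\sim b\res d_2$.}

\smallskip
Choose an $\aleph_0$-rich sub-cell $e\supseteq d_1\cup d_2$ of size at most $2^\kappa$. By Fact \ref{Fact_simple}(2), there is a Morley sequence $(V^\alpha)_{\alpha<(2^\kappa)^+}$ over $E$ whose increasing pairs have the type of $V_1V_2$. For each $\alpha<\beta$, extend $EV^\alpha V^\beta$ to a copy $e_{\alpha\beta}$ of $e$, keeping everything free. The union is a cell $\hat e$. Take a grid of type $\hat e^{\,i}$. In it, let $\bar E$ and $\bar V^\alpha$ be the families of all copies of members of $E$ and of $V^\alpha$, respectively.

These families have size at most $\kappa$, so $\bar V^\alpha\eL_{\bar E}\bar V^\beta$ for some $\alpha<\beta$. Restrict the grid to $e_{\alpha\beta}$ to get a grid $h$ of type $e^i$, and let $b'$ be given by Claim 1. Then $b'\res d_1$ is turned into $b'\res d_2$ by one move at each vertex with label $i$. This proves the claim.

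\medskip
\noindent\textbf{Claim 3.} \emph{Let $\mu\geq\kappa$, and let $b$ be a $\Delta$-diagram of $\lambda_{t-1}(2^\mu)$-rich type $e$. Let $e_0\subseteq e$ have size at most $\kappa$, and let $W$ be a family with $eW$ free, distributed among the faces containing $i$. Then there is a $\Delta$-diagram $b'$, of $\mu$-rich type $e'\supseteq e_0W$, such that $b'\res e_0\sim b\res e_0$.}

\smallskip
Choose a $\mu$-rich $e_1$ of size at most $2^\mu$ with $e_0\subseteq e_1\subseteq e$. Extend $e_1W$ to a $\mu$-rich cell $e'$, adding members only on faces containing $i$. Let $h$ be a grid of type $(e')^i$. By Claim 1, we can move $b\res e_1$ so that the star of each vertex with label $i$ agrees with the $e_1$-part of $h$. Now extend each of these stars to agree with all of $h$, keeping everything free. No face contains two vertices with label $i$, so the extensions do not conflict. This proves the claim.

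\medskip
\noindent\textbf{Claim 4.} \emph{For every $\mu\geq\kappa$ there is $\lambda$, depending only on $\mu$ and $t$, such that the following holds. If $c$ is $\lambda$-rich, then there is a $\Delta$-diagram $b$ of $\mu$-rich type with sub-cells $d_1,d_2$ such that $b\res d_1=a\res d$ and $b\res d_2\equiv g\res\Delta$. Moreover, $d_1$ and $d_2$ coincide on $\emptyset$ and are disjoint on all other faces.}

\smallskip
Put $\theta_0=2^\mu$, $\theta_i=(2^{\theta_{i-1}})^+$ and $\lambda=\theta_t^+$. Let $\Theta$ be the complete $J$-complex whose $i$th part is $\theta_i$. We may assume that $c$ is the restriction of $a$ to a facet, and that $g_\emptyset=d_\emptyset$.

Choose $e_\emptyset$ of size at most $2^\mu$, with $d_\emptyset\subseteq e_\emptyset\subseteq c_\emptyset$, satisfying the condition of $\mu$-richness at $\emptyset$. Stretch $g$ to $\Theta$. Since $c$ is $\lambda$-rich at $\emptyset$, we may assume that the pieces $g_w$ with $w\neq\emptyset$ lie in $c_\emptyset\setminus e_\emptyset$. Next, let $w$ be a non-empty face of $\Theta$ with set of labels $s$. By induction on $|w|$, choose $r_w\subseteq c_s\setminus d_s$ of size at most $2^\mu$ and put
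$$e_w=d_s\,g_w\,r_w,$$
in such a way that $(e_u)_{u\subseteq w}$ is $\mu$-rich at $w$ whenever $w$ is not a facet. This can be done by closing off, because $(e_u)_{u\subseteq w}$ is a sub-family of $c_{\leq s}$.

Each facet of $\Theta$ now carries a $\mu$-rich cell. After indexing each $r_w$ by a cardinal, these cells have at most $2^{\theta_0}$ types. Apply the pigeonhole principle to the parts $t,t-1,\dots,1$ in this order. We get a complete subcomplex with infinite parts on which the type is constant. Embed $\Delta$ into it, increasingly on each part, and let $w(s)$ be the image of a face $s$. Put $b_\emptyset=e_\emptyset$. For $s\neq\emptyset$, let $b_s$ consist of $(a\res d)_s$, of $g_{w(s)}$, and of the members of $a_s$ in the positions that $r_{w(s)}$ occupies in $c$.

Then $b$ is a rearranged sub-family of $a$, so it is free. For each facet $F$, we have $a\res F\equiv c$ over $c_\emptyset$, so $b\res F$ has the type of the cell on $w(F)$. This proves the claim.

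\medskip
To finish, put $\mu_t=\lambda_{t-1}(2^\kappa)$ and $\mu_{i-1}=\lambda_{t-1}(2^{\mu_i})$. Let $\lambda_t(\kappa)$ be the cardinal given by Claim 4 for $\mu_0$. We show, for $i=0,\dots,t$, that there is a $\Delta$-diagram $b$ of $\mu_i$-rich type $e$ with sub-cells $d_1,d_2$ such that
$$b\res d_1\sim a\res d,\qquad b\res d_2\sim g\res\Delta,$$
and such that $d_1,d_2$ coincide on subsets of $[i]$ and are disjoint on all other faces. The case $i=0$ is Claim 4, and the case $i=t$ proves the proposition.

Assume the statement for $i-1$. Let $X$ be the common part of $d_1$ and $d_2$. For $j=1,2$, let $E_j$ and $V_j$ be the $i$-free part and the $i$-part of $d_j$, and let $U_j\subseteq V_j$ be the part on subsets of $[i]$. Both cells have the type of $d$, so $U_1\equiv_XU_2$. By Lemma \ref{Lemma_rich}(2), $U_1\eL_XU_2$. Since $E_1\cap E_2=X$, Observation \ref{Obs_free} gives $U$ with $eU$ free and $U\eL_{E_j}U_j$ for $j=1,2$. Extend $U$ to families $V'_j\eL_{E_j}V_j$ such that $V_1'\cap V_2'=U$ and $e(V'_1\cup V'_2)$ is free.

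The cells $d'_j=E_jV'_j$ coincide on subsets of $[i]$ and are disjoint elsewhere. Apply Claim 3 with $e_0=d_1\cup d_2$ and $W=V_1'\cup V_2'$ to get a diagram $b'$ of $\mu_i$-rich type. As $d_j$ and $d_j'$ are $i$-twins, Claim 2 gives $b'\res d'_j\sim b'\res d_j\sim b\res d_j$, as required.
\end{proof}

\subsection{Coherent cells and $k$-dependent formulas}\label{Subsec_coherent}

We now say what it means for several cells to have the same faces. Note that the models in the definition are not required to be independent.

\begin{defn}
Let $q^1,\dots,q^r$ be $J$-cells with the same index sets, where $J\neq\emptyset$. They are \emph{coherent} if there are models $N^j_s\prec\mon$ and isomorphisms $\pi^j_s:N^1_s\to N^j_s$, for $j\in[r]$ and $s\subsetneq J$, such that
$$q^j_s\subseteq N^j_s,\qquad \pi^j_s(q^1_s)=q^j_s,\qquad\text{and}\qquad\pi^j_u\subseteq\pi^j_s\ \text{ whenever }u\subseteq s.$$
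An independent tuple $(a_i)_{i\in J}$ is viewed as the cell with $a_i$ on the face $\{i\}$ and nothing on the other faces.
\end{defn}

\begin{obs}\label{Obs_Skolem}
If, for each $s\subsetneq J$, the Skolem type of $q^j_{\leq s}$ does not depend on $j$, then the cells are coherent: take Skolem hulls. Also, if $|J|\geq2$ and the $q^j$ are coherent, then so are the $(q^j)^i$, for any $i\in J$.
\end{obs}

\begin{thm}\label{Thm_patterns}
Let $q^1,\dots,q^r$ be coherent $J$-cells. For every finite $J$-complex $\Delta$ and every coloring $\chi$ of its facets by $[r]$, there is a $\Delta$-diagram $a$ such that $a\res F\equiv q^{\chi(F)}$ for every facet $F$.
\end{thm}

We postpone the proof to the next subsection and first draw the conclusion that we need.

\begin{thm}\label{Thm_kary}
Let $k\geq1$, and let $\phi(x_0,\dots,x_k)$ be a formula, possibly with parameters. The following are equivalent, where $B$ ranges over sets containing the parameters.
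\begin{enumerate}
\item $\phi$ is $k$-dependent.
\item If $a$ and $b$ are $(k+1)$-tuples that are each independent over $B$, and they are coherent over $B$, then $\models\phi(a)\leftrightarrow\phi(b)$.
\item For all complete types $p_0,\dots,p_k$ over $B$, there are functions $\gamma_0,\dots,\gamma_k$ with finite ranges such that, for $B$-independent $a_0\models p_0,\dots,a_k\models p_k$, the truth value of $\phi(a)$ is determined by $\big(\gamma_0(a_{\neq0}),\dots,\gamma_k(a_{\neq k})\big)$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that 2 fails. By Theorem \ref{Thm_patterns}, $\phi$ realizes all $2^{n^{k+1}}$ patterns on $B$-independent families made of $n$ realizations of each $\tp(a_i/B)$. So 1 fails. Colorings as in 3 would allow only $2^{O(n^k)}$ patterns, so 3 fails too.

For 2$\implies$3, note that the tuples in 3 form a type-definable set. By Observation \ref{Obs_Skolem}, the Skolem types over $B$ of the $a_{\neq i}$ determine $\phi(a)$ on this set. By compactness, finitely many formulas of the Skolem language suffice.

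For 2$\implies$1, suppose $\phi$ has $\IP_k$, and name its parameters. Let $G$ be the countable generic ordered $(k+1)$-partite hypergraph. There is a $G$-indexed indiscernible $(a_v)_{v\in G}$ in the Skolem language on which $\phi$ defines the hyperedges \cite{CPT}. Let $G'$ be obtained by deleting one hyperedge $e$. Then $G'\cong G$, so there is a $G'$-indexed indiscernible $(b_v)$ which assigns the same Skolem type to each quantifier-free type. We may assume that $a_v=b_v$ for $v\notin e$. Let $B$ be the set of these common elements, and put $a=(a_v)_{v\in e}$, $b=(b_v)_{v\in e}$.

Then $a_{\neq i}$ and $b_{\neq i}$ have the same Skolem type over $B$ for each $i$, while $\phi$ separates $a$ from $b$. By genericity, $\tp(a_i/Ba_{\neq i})$ is finitely satisfiable in $B$, and likewise for $b$. So both tuples are independent over $B$, and 2 fails.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_patterns}}\label{Subsec_proof}

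In order to use Proposition \ref{Prop_connect}, we first make the cells rich.

\begin{lemma}\label{Lemma_enrich}
For every $\lambda$, coherent cells extend to coherent $\lambda$-rich cells.
\end{lemma}
\begin{proof}
It suffices to meet one requirement, extending the witnessing models and isomorphisms as we do so; we can then iterate and take unions. Let $s\subsetneq J$ and $X\subseteq q^1_{\leq s}$, and let $XY$ be free. Moving $Y$ over $X$, we may assume that $Y\ind N^1_s$. Let $\mathcal U$ be an ultrafilter on the set of tuples from $N^1_s$ of the length of $Y$ whose average type over $N^1_s$ is $\tp(Y/N^1_s)$.

For each $j$, choose a model $N^j$ containing $q^j$ and all the $N^j_u$, and embed its $\mathcal U$-ultrapower in $\mon$ over $N^j$. The ultrapowers of the $N^j_u$ and the $\pi^j_u$ again witness coherence. Let $Y^j\in(N^j_s)^{\mathcal U}$ be the class of the function $\pi^j_s$, and add it to $q^j_s$. We have $Y^jN^j_s\equiv YN^1_s$, and $\tp(Y^j/N^j)$ is finitely satisfiable in $N^j_s$. Hence $Y^j\ind N^j$, and $q^jY^j$ is free.
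\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_patterns}]
The proof is by induction on $|J|$. If $|J|=1$, take free copies over the common piece on $\emptyset$. So let $J=[t+1]$ with $t\geq1$. We may assume that the complex is complete. Let $x_1,\dots,x_n$ be its vertices with label $t+1$.

By Lemma \ref{Lemma_enrich}, we may assume that the $q^j$ are $\aleph_0$-rich, of size at most $\kappa$ for some $\kappa\geq|T|$. Their restrictions to $[t]$ have a common type $d$. Fix a grid $g$ of type $d$.

\medskip
\noindent\textbf{Claim 1.} \emph{Let $\Gamma$ be a clean $[t]$-complex, and let $\xi$ color its facets by $[r]$. Then $g\res\Gamma$ extends to a diagram on the cone over $\Gamma$, with apex $x$, in which each facet $F\cup\{x\}$ has type $q^{\xi(F)}$.}

\smallskip
Extend the $q^j$ to coherent $\lambda_t(\kappa)$-rich cells $\hat q^j$. Apply the induction hypothesis to the cells $(\hat q^j)^{t+1}$. This gives a diagram on the cone in which $F\cup\{x\}$ has type $\hat q^{\xi(F)}$. All facets of its restriction to $\Gamma$ have the same $\lambda_t(\kappa)$-rich type. Let $a$ be the part of the diagram corresponding to the $q^j$. By Proposition \ref{Prop_connect}, $a\res\Gamma\sim g\res\Gamma$. By Lemma \ref{Lemma_lift}, these moves lift to the cone, where they preserve the types of facets. This proves the claim.

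\medskip
For $\eta\in[r]^n$, an \emph{$\eta$-cell} is a diagram on the complex with facets $[t]\cup\{x_l\}$, $l\in[n]$, in which the $l$th facet has type $q^{\eta(l)}$. We view it as a $[t]$-cell, placing on $s\subseteq[t]$ the pieces on $s,s\cup\{x_1\},\dots,s\cup\{x_n\}$.

\medskip
\noindent\textbf{Claim 2.} \emph{There is a coherent family $(p^\eta)_{\eta\in[r]^n}$ of $[t]$-cells in which $p^\eta$ is an $\eta$-cell.}

\smallskip
Being an $\eta$-cell is type-definable. By compactness and Observation \ref{Obs_Skolem}, it is enough to fix a finite set $\Phi$ of formulas of the Skolem language, and to find $\eta$-cells such that, for each $s\subseteq[t]$ of size $t-1$, the $\Phi$-type of $p^\eta_{\leq s}$ does not depend on $\eta$. Let $K$ bound the number of $\Phi$-types, and put $R=r^n$.

By Corollary \ref{Cor_clean}, take a clean $[t]$-complex $\Gamma$ in which each ridge lies in at least $D$ facets. If it has $N$ facets, then $N\geq D$ and it has at most $tN/D$ ridges. Assign to each facet $F$ an element $\eta_F\in[r]^n$, uniformly and independently at random. Any $K$-coloring of the ridges sorts the facets into at most $K^t$ classes, according to the colors of their ridges; designate a largest class. The probability that, for some coloring, the designated class misses some value of $\eta$ is at most
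$$K^{tN/D}\cdot R\,(1-1/R)^{N/K^t}.$$
This is less than $1$ when $D$ is large. Fix such a $D$, and an assignment for which no value is ever missed.

For each $l\in[n]$, apply Claim 1 to the coloring $F\mapsto\eta_F(l)$, with apex $x_l$. All $n$ cones extend the same diagram $g\res\Gamma$, so we can take their union to be free. Each facet $F$ of $\Gamma$ now carries an $\eta_F$-cell. Color each ridge by the $\Phi$-type of the data on it and on its sub-faces. The designated class contains the required cells, which proves the claim.

\medskip
Finally, apply the induction hypothesis to $(p^\eta)_\eta$ and to the part of the given complex with labels in $[t]$, coloring a facet $F$ by $\big(\chi(F\cup\{x_l\})\big)_{l\in[n]}$. The result is the required diagram.
\end{proof}

\section{The connection to collapse-of-indiscernibles dividing-lines}\label{Sec_collapse}

An un-collapsed indiscernible for a class of arity $m$ contains two $m$-tuples with the same faces and different types. To apply Theorem \ref{Thm_kary}, we need these tuples to be independent, and enlarging the base to achieve this may separate their faces. We show that whenever that happens, one entry can be exchanged for another that forks less with the rest.

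\subsection{Definitions and previously known facts}

Let $\KK$ be a Ramsey class in a finite relational language, with infinite generic model $I$. Let $\II\succ I$ be $(2^{|T|})^+$-saturated and strongly $(2^{|T|})^+$-homogeneous. The subsets and tuples of $\II$ that we consider have size at most $2^{|T|}$, and $\dcl$ is always computed in $\II^\eq$.

\begin{fact}\label{Fact_Ramsey}
\begin{enumerate}
\item $I$ carries a 0-definable linear ordering.
\item For $c\in\II^\eq$, every type over $c$ extends to a $c$-invariant type over $\II$.
\item If $T\in\C_\KK$, then there is an injection $f:\II\to\mon^n$ such that tuples with the same type have images with the same Skolem type, and tuples with different types have images with different types in $T$.
\end{enumerate}
\end{fact}

For items 1 and 2, recall that $\Aut(I)$ is extremely amenable \cite{KPT}, and hence so are its open subgroups \cite{BPT}. Take fixed points in the space of linear orderings and in the spaces of types over $I$; by $\aleph_0$-categoricity, these are definable. Item 3 follows from the modeling (or patterning) property \cite{Scow,GH} in the Skolem language and compactness.

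\begin{defn}
A tuple $X$ is \emph{$c$-generic over $Z$} if it realizes the restriction to $cZ$ of a $c$-invariant type. Two $m$-tuples $a,b$ of elements of $\II$ are \emph{ambiguous over $Z$} if $a_{\neq i}\equiv_Zb_{\neq i}$ for all $i$, but $a\not\equiv_Zb$.
\end{defn}

Invariant types compose: if $X$ is $c$-generic over $Z$, $c'\in\dcl(cX)$, and $Y$ is $c'$-generic over $cZX$, then $XY$ is $c$-generic over $Z$.

\subsection{Forking in an indiscernible}

In this subsection, we assume that $T\in\C_\KK$, and we identify $\II$ with its image under a map $f$ as in Fact \ref{Fact_Ramsey}(3). Two tuples from $\II$ then have the same type in $\II$ exactly when they do in $\mon$. Forking, Lascar strong types and $\bdd$ are computed in $\mon$.

\begin{defn}
Call $M\prec\II$ \emph{large} if it is $|T|^+$-saturated and of size $2^{|T|}$. For $c\in\II^\eq$, the \emph{hull} of $c$ is
$$\beta(c)=\bigcap\{\bdd(M):M\text{ is large and }c\in M^\eq\}.$$
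Hulls are boundedly closed, and $c\in\dcl(c')$ implies $\beta(c)\subseteq\beta(c')$. An automorphism of $\mon$ extending $\sigma\in\Aut(\II)$ maps $\beta(c)$ onto $\beta(\sigma c)$.
\end{defn}

\begin{lemma}\label{Lemma_hull}
\begin{enumerate}
\item If $X\equiv_cX'$ in $\II$, then $X\equiv_{\beta(c)}X'$ in $\mon$.
\item Let $p$ be a $c$-invariant type over $\II$, and let $X^*$ realize the type over $\II$ that $p$ induces in $\mon$. Then $X^*\ind_{\beta(c)}\II$. If $M$ is large, $c\in M^\eq$ and $X\models p|M$, then $X\eL_MX^*$.
\item If $X$ is $c$-generic over $Z$, then $X$ is independent over $\beta(c)$ from $Z$ together with all $\beta(c')$, $c'\in\dcl(cZ)$.
\item If $\dcl(c_1)\cap\dcl(c_2)=\dcl(c)$, then $\beta(c_1)\cap\beta(c_2)=\beta(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, let $X_1,X_2,\dots$ be a Morley sequence over $cXX'$ of a $c$-invariant extension of $\tp(X/c)$. Let $M$ be large, with $c\in M^\eq$, and $c$-generic over all of these. Both $X,X_1,X_2,\dots$ and $X',X_1,X_2,\dots$ are $M$-indiscernible. So $X\eL_MX'$, and $\beta(c)\subseteq\bdd(M)$.

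For item 2, let $x\subseteq X^*$ be finite. By local character, $x\ind_A\II$ for some $A\subseteq\II$ of size at most $|T|$. By invariance, the same holds for every $c$-conjugate of $A$, and each large $M$ with $c\in M^\eq$ contains one. Hence $\Cb(x/\bdd(\II))\subseteq\beta(c)$. For the second assertion, a Morley sequence of $p$ over $M$ that starts with $X$ remains $M$-indiscernible when $X^*$ is appended.

For item 3, choose a large $M\supseteq Z$ with $c\in M^\eq$ over which $X$ is still $c$-generic. By item 2, $X\ind_{\beta(c)}M$.

For item 4, the inclusion $\supseteq$ is clear. Let $e\in\beta(c_1)\cap\beta(c_2)$. The subgroup of $\Aut(\II)$ generated by the stabilizers of $c_1$ and $c_2$ is open, so by $\aleph_0$-categoricity it is the stabilizer of an imaginary. This imaginary lies in $\dcl(c)$, so the subgroup contains $\Aut(\II/c)$. By item 1, all its elements preserve types over $e$. By local character, $e\in\bdd(A)$ for some $A\subseteq\II$ of size at most $|T|$. So $e$ is bounded over every $c$-conjugate of $A$, and $e\in\beta(c)$.
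\end{proof}

\begin{prop}\label{Prop_independent}
Suppose $m=\mathrm{ar}(\KK)\geq3$. Then there are $D\subseteq\II$ and $m$-tuples $a,b$, ambiguous over $D$, each of which is independent over $D$.
\end{prop}
\begin{proof}
Since $\KK$ does not have smaller arity, some pair $(a,b)$ is ambiguous over $\emptyset$. There are only finitely many definably closed subsets of $\dcl(a)$. Keeping $a$ fixed, choose $c\in\dcl(a)$ and $b$ so that $(a,b)$ is ambiguous over $c$ and $\dcl(c)$ is maximal. We claim that
\begin{equation}\label{eq_disjoint}
\dcl(ca_i)\cap\dcl(ca_j)=\dcl(c)\qquad(i\neq j).
\end{equation}
Indeed, let $e$ be in the intersection. As $m\geq3$, we have $a_ia_j\equiv_cb_ib_j$; let $e'$ be the element corresponding to $e$. Each $a_{\neq l}$ contains $a_i$ or $a_j$, so $ea_{\neq l}\equiv_ce'b_{\neq l}$. After moving $b$ over $c$ so that $e'=e$, the pair is ambiguous over $ce$. By maximality, $e\in\dcl(c)$.

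From now on $c$ is fixed. Write $H(u)=\beta(cu)$, $H_j=H(a_j)$, $H_{>j}=\bigcup_{l>j}H_l$, and so on. Let $D$ be a large model with $c\in D^\eq$ that is $c$-generic over $ab$. We modify $a$ and $b$, and enlarge $D$, in $m$ stages. After stage $i$, the pair will be ambiguous over $D$, condition \eqref{eq_disjoint} will hold, and we will have
\begin{equation}\label{eq_invariant}
H_j\ind_DH_{>j}\ \text{ for all }j\leq i,\qquad\qquad D\ind_{\beta(c)H_{\leq i}}H_{>i},
\end{equation}
together with the same statements for $b$. This is so for $i=0$, by Lemma \ref{Lemma_hull}(3). For $i=m$, it gives the proposition.

\medskip
\noindent\emph{Harmless tuples.} At stage $i$, first move $b$ over $D$ so that $b_i=a_i$. Let $u$ be $ca_i$-generic over $Dab$. By invariance, $ua_{\neq j}\equiv_Dub_{\neq j}$ for every $j\neq i$. Call $u$ \emph{harmless} if also $ua_{\neq i}\equiv_Dub_{\neq i}$, and \emph{harmful} otherwise. We make three observations.
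\begin{enumerate}
\item[(a)] If $u$ is harmless, then $(a,b)$ is ambiguous over $Du$.
\item[(b)] If each entry of $u$ is harmless, then so is $u$. Indeed, any $m$ entries of $Dua_{\neq i}$ either omit some $a_j$ with $j\neq i$, or include at most one entry of $u$. Now use that $\KK$ has arity $m$.
\item[(c)] If $u$ is a harmful element, then we may replace both $a_i$ and $b_i$ by $u$, keeping the conditions of stage $i-1$. Ambiguity is clear. By invariance, any element of $\dcl(cu)\cap\dcl(ca_j)$ lies in $\dcl(ca_i)$, so \eqref{eq_disjoint} is kept. Finally, apply Lemma \ref{Lemma_hull}(3) to a $cu$-generic large model containing $c$ and $u$. It shows that $H(u)$ is independent over $H_i$ from $D$ and $H(ab)$, so \eqref{eq_invariant} is kept.
\end{enumerate}

\noindent\emph{Choosing the $i$th entry.} Put $y=a_{\neq i}b_{\neq i}$. Let $p_y$ be a $cy$-invariant type of a large model containing $c$ and $y$. Let $R$ realize the induced type over $\II$ in $\mon$. By Lemma \ref{Lemma_hull}(2),
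$$R\ind_{H(y)}\II\qquad\text{and}\qquad H(y)\subseteq\bdd(R).$$
For an element $u\in\II$, let $\rho(u)$ be the list of all local ranks of the finite sub-tuples of $R$ over $H(u)$. This depends only on $\tp(u/cy)$, so it takes finitely many values. The element $a_i$ is itself harmful. Choose a harmful element for which $\rho$ is maximal in the coordinate-wise order, and use (c) to make it the new $a_i$. Since invariant types compose, no element that is harmful for the new pair has strictly larger $\rho$ than $a_i$.

\medskip
\noindent\textbf{Claim.} \emph{There is a harmless tuple $d$, possibly empty, with $H(y)\ind_{\beta(c)d}H_i$.}

\smallskip
Choose a $ca_i$-invariant extension of $\tp(y/ca_i)$. Let $(y^nR^n)_{n<\omega}$ be a Morley sequence over $Dab$ of the following $ca_i$-invariant type: $y^n$ realizes that extension, and then $R^n$ realizes the conjugate $p_{y^n}$ of $p_y$.

Suppose first that some entry $u$ of $y^0$ is harmful. From $H(u)\ind_{H_i}H(y)$ and $R\ind_{H(y)}\II$, we get $R\ind_{H_i}H(u)$. So the ranks of $R$ over $H_iH(u)$ are given by $\rho(a_i)$, and $\rho(a_i)\leq\rho(u)$. By maximality they are equal, and therefore $R\ind_{H(u)}H_i$ as well. So the canonical base of $R$ over $\bdd(H_iH(u))$ lies in $H_i\cap H(u)$. Over $c$, the pair $a_iu$ has the type of $a_ia_j$ or $b_ib_j$ for some $j\neq i$. By \eqref{eq_disjoint} and Lemma \ref{Lemma_hull}(4), $H_i\cap H(u)=\beta(c)$. Thus $R\ind_{\beta(c)}H_i$, and we take $d$ empty.

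Otherwise, each $y^n$ is harmless by (b). By the invariance of $p_{y^n}$, so is each $R^n$. By (b) again, $d=(R^n)_{n<\omega}$ is harmless. By Lemma \ref{Lemma_hull}(1)--(3), $d$ is a Morley sequence in $\tp(R/H_i)$ in the sense of $\mon$, and $R\ind_{H_i}d$. So $e=\Cb(R/H_i)$ is bounded over $d$, and $R\ind_eH_id$. Hence $R\ind_{\beta(c)d}H_i$. This proves the claim.

\medskip
\noindent\emph{Enlarging the base.} Replace $D$ by $Dd$. The pair stays ambiguous by (a). We check \eqref{eq_invariant} for $a$; the argument for $b$ is the same. By Lemma \ref{Lemma_hull}(3),
$$d\ind_{H_i}DH_1\cdots H_m.$$
Together with the conditions of stage $i-1$, this gives $H_j\ind_{Dd}H_{>j}$ for $j<i$, and $Dd\ind_{H_{\leq i}}H_{>i}$. It also gives $D\ind_{H_{\neq i}}H_id$. By the claim, $H_i\ind_{\beta(c)d}H_{\neq i}$, so transitivity yields $H_i\ind_{\beta(c)d}H_{\neq i}D$. Since $\beta(c)\subseteq\bdd(D)$, we conclude that $H_i\ind_{Dd}H_{>i}$. This completes stage $i$.
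\end{proof}

\subsection{Collapse of indiscernibles}

We can now assemble the main theorem. An $I$-indexed indiscernible is \emph{un-collapsed} if tuples of different types have images of different types.

\begin{thm}\label{Thm_main}
Let $\KK$ be a Ramsey class in a finite relational language, with infinite generic model $I$, and let $m=\mathrm{ar}(\KK)$. Then $m\geq2$, and for every simple theory $T$, the following are equivalent:
\begin{enumerate}
\item $T\in\C_\KK$.
\item Some model of $T$ contains an un-collapsed $I$-indexed indiscernible.
\item $T$ has $\IP_{m-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
As $I$ is infinite, equality is not determined by 1-types, so $m\geq2$. The equivalence of 1 and 2 holds for all theories \cite{GH}.

For 3$\implies$1, let $\phi(x_1,\dots,x_m)$ have $\IP_{m-1}$. By compactness, for each complete $m$-type $p$ of $I$ there are maps $f^p_1,\dots,f^p_m$ on $I$ such that $\bar a\models p$ if and only if $\models\phi(f^p_1a_1,\dots,f^p_ma_m)$. Let $f$ be the tuple of these finitely many maps. Every relation of $I$, including equality, is a Boolean combination of $m$-types of sub-tuples. So $f$ witnesses $T\in\C_\KK$.

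For 1$\implies$3, suppose first that $m=2$. By Fact \ref{Fact_Ramsey}(1), $T$ is unstable. It is simple, so it lacks the strict order property, and therefore it has the independence property \cite{Shelah}. Now suppose $m\geq3$, and take $D,a,b$ from Proposition \ref{Prop_independent}. For each $i$, the tuples $a_{\neq i}$ and $b_{\neq i}$ have the same Skolem type over $D$. So $a$ and $b$ are coherent over $D$. Some formula of $T$ over $D$ separates them, and by Theorem \ref{Thm_kary} it has $\IP_{m-1}$. Its parameters can be absorbed into one of its variables.
\end{proof}

\begin{cor}
Let $\KK_1,\KK_2$ be Ramsey classes as in Theorem \ref{Thm_main}. Every simple theory in $\C_{\KK_1}$ lies in $\C_{\KK_2}$ if and only if $\mathrm{ar}(\KK_1)\geq\mathrm{ar}(\KK_2)$. So, among simple theories, these dividing-lines are exactly
$$\IP_1\supsetneq\IP_2\supsetneq\IP_3\supsetneq\cdots.$$
\end{cor}
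\begin{proof}
Ordered $m$-hypergraphs form a Ramsey class of arity $m$. The random $m$-hypergraph is simple, has $\IP_{m-1}$, and does not have $\IP_m$.
\end{proof}

\section{Case studies}\label{Sec_cases}

We first apply Theorem \ref{Thm_main} in low arities, where one can also see that simplicity is needed. We then explain why coherence involves a model on every face.

\subsection{Orders and trees}

Linear orders, multi-orders and ordered graphs have arity 2. A simple theory codes any one of these classes exactly when it is unstable.

Let $\KK$ be the class of convexly ordered binary branching $C$-relations, that is, of leaf sets of finite ordered binary trees. This is a Ramsey class (see \cite{Bodirsky}) of arity 3, with only exponentially many isomorphism types of each size. By Theorem \ref{Thm_main}, a simple theory that codes $\KK$ codes every 3-hypergraph.

Simplicity cannot be weakened here to NTP$_2$ or to NSOP$_1$. The generic model of $\KK$ is itself NIP. The generic theory of parametrized equivalence relations is NSOP$_1$ and 2-dependent, and it also lies in $\C_\KK$. Indeed, it codes the ordering because it is unstable, and it codes the tree through the equivalence relations $x\wedge z=y\wedge z$ with parameter $z$.

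One can also fix the theory and vary the class. An infinite-dimensional non-degenerate symplectic space over a finite field is simple, unstable and 2-dependent \cite{Hempel}. So it has un-collapsed indiscernibles for exactly the Ramsey classes of arity 2.

\subsection{Uniqueness over a single model}\label{Subsec_example}

In Theorem \ref{Thm_kary}(2), it is not enough that the faces have the same types over one model. Take the random structure with sorts $P,V$, a relation $E\subseteq P\times V$, and a graph $R_p$ on $V$ for each $p\in P$. Let $S(p,x,y,z)$ say that $x,y,z$ are distinct $E$-neighbors of $p$ spanning an odd number of $R_p$-edges. The reduct to $E$ and $S$ is simple and 3-dependent, since the random structure is.

Let $M$ be an elementary submodel. Take new elements $p,x,y,z$ such that $x,y,z$ are $E$-neighbors of $p$, and $p$ has no neighbors in $M$. They are independent over $M$. Changing $R_p(x,y)$ changes $S(p,x,y,z)$. It does not affect the faces that omit $p$, $x$ or $y$. On $Mpxy$, it has the same effect as changing $R_p(x,w)$ for all $E$-neighbors $w$ of $p$, and this operation does not alter the reduct. So in the reduct, all four faces keep their types over $M$.

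\section{Open questions}\label{Sec_open}

The Ramsey property was used in Section \ref{Sec_collapse} to make forking invariant under the automorphisms of the index structure. Some Fra\"iss\'e classes in finite relational languages have no precompact Ramsey expansion at all \cite{RE}, so the general case needs another argument.

\begin{ques}
Let $\KK$ be any Fra\"iss\'e class in a finite relational language, and let $k\geq2$. If $\C_\KK$ contains a simple $k$-dependent theory, must it contain the theory of the random $k$-hypergraph?
\end{ques}

Theorem \ref{Thm_kary} lowers the arity by one, and the colorings that it provides are definable only in a Skolemization.

\begin{ques}
Let $T$ be simple and $k$-dependent. On independent tuples of arbitrary length, is every formula determined by finite colorings of the $k$-element sub-tuples?
\end{ques}

Among NIP theories, trees give a dividing-line of their own, and we do not have a comparable classification.

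\begin{ques}
If $\C_\KK$ contains an NIP theory, must it contain the theory of real closed fields?
\end{ques}

\end{document}
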